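\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sm}{\smallsetminus}
\setlist[enumerate]{label=(\roman*)}

\title[Adjoint Surfaces are Determinantal]{Adjoints of Three-Dimensional Polytopes are Determinantal}
\author{Claude}
\date{Autonomous unpublished manuscript}

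\begin{document}

\begin{abstract}
We prove that the adjoint polynomial of every three-dimensional convex polytope is the determinant of a matrix of linear forms whose size equals its degree. Br\"user, Kummer and Pavlov had shown this for polytopes with at most eight facets and a simple facet hyperplane arrangement. Our matrix is explicit and is defined over the same field as the polytope. We also show that the result is sharp: all $n$-dimensional polytopes with $k$ facets have a determinantal adjoint if and only if $n\leq 3$ or $k\leq n+2$. Finally, in response to a question of the same authors, we construct adjoint hypersurfaces that are singular in codimension one and have no determinantal representation.
\end{abstract}
\maketitle

\section{Introduction}
The theory of \emph{positive geometries} \cite{ABL} attaches a rational differential form, the canonical form, to certain semialgebraic sets. In the examples coming from physics this form computes a scattering amplitude. For a convex polytope $P\subseteq\pp^n$ whose facets are cut out by linear forms $l_1,\ldots,l_k$, it is determined by the \emph{canonical function}
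$$f_P=\frac{\alpha_P}{l_1\cdots l_k}.$$
The numerator $\alpha_P$ is a form of degree $k-n-1$, called the \emph{adjoint} of $P$. It appears in Warren's work on barycentric coordinates \cite{Warren}. Kohn and Ranestad \cite{KR} characterized it by vanishing conditions when the facet hyperplane arrangement is \emph{simple}, meaning that any $n+1$ of the $l_i$ are linearly independent. Br\"user and Weigert \cite{BW} extended this characterization to all polytopes.

A \emph{determinantal representation} of a form of degree $d$ is a $d\times d$ matrix of linear forms having that form as its determinant. Prompted by a question in \cite{hidden}, Br\"user, Kummer and Pavlov \cite{BKP} investigated which adjoints have one. For polygons they found a definite symmetric tridiagonal representation; see also \cite{Bruser} for plane regions bounded by three conics. In dimension four they found a polytope with seven facets whose adjoint is a smooth quadric, and so is not determinantal. They asked whether adjoints with a singular locus of sufficiently high dimension are determinantal \cite[Question 4.12]{BKP}.

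Dimension three remained largely open. A general surface of degree at least four in $\pp^3$ is not determinantal (see \cite{Beauville}), so a representation has to come from the special structure of adjoints. By \cite[Corollary 6.6]{BKP} one exists if $P$ has at most eight facets and a simple facet hyperplane arrangement, which covers adjoints of degree at most four. The proof goes through the combinatorial types and finds, among the intersections of facet planes, a suitable configuration of lines on the adjoint surface. Such a configuration cannot exist if there are more than ten facets \cite[Remark 6.7]{BKP}. We know of no later progress on this case.

In this article we remove both hypotheses: \emph{the adjoint of every three-dimensional polytope has a determinantal representation.} Instead of looking for a curve on the surface, we write $f_P$ as a bilinear expression in two lists of Laurent monomials in the $l_i$. The linear relations within the two lists then fill the rest of the matrix. The difficulty is to keep the lists short enough, for each facet may contribute only one monomial. We achieve this by peeling the boundary of the dual polytope into outerplanar layers, which are assigned to the two lists in turn.

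The article is organized as follows. In Section~\ref{sec:adj} we express the canonical function in terms of simplicial cycles. Section~\ref{sec:det} contains a sufficient and a necessary condition for a form to be determinantal. In Section~\ref{sec:three} we prove the main result, Theorem~\ref{thm:main}, and write out the matrix for the three-dimensional associahedron.

Section~\ref{sec:high} shows that the main result is sharp. In Theorem~\ref{thm:high} we construct a non-determinantal adjoint for every $n\geq4$ and every $k\geq n+3$. This determines all pairs $(n,k)$ for which adjoints are always determinantal (Corollary~\ref{cor:range}). In Theorem~\ref{thm:sing} we give counterexamples with large singular locus. For $n\geq5$ this locus has codimension one in the adjoint hypersurface, so the question above has a negative answer.

\section{Preliminaries on Adjoints}\label{sec:adj}
All polytopes are convex and full-dimensional. Let $P\subseteq\pp^n$ be a polytope whose facets are indexed by a set $V$ with $|V|=k$. We choose real linear forms $l_v$, $v\in V$, such that $P$ is the image of the cone $\{x\in\R^{n+1}: l_v(x)\geq0\text{ for all }v\}$, and call them the \emph{facet forms}. They generate a cone $\Gamma$ over the dual polytope $P^\circ$, whose vertex set we identify with $V$. For $\sigma\subseteq V$ and for an oriented simplex $\tau=[v_0,\ldots,v_n]$ we write
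$$l_\sigma=\prod_{v\in\sigma}l_v,\qquad \br{\tau}=\br{v_0\cdots v_n}=\det(l_{v_0},\ldots,l_{v_n}),$$
where the determinant is that of the coefficient vectors.

\begin{Def}[Canonical function and adjoint]
Let $\cT$ be the set of $n$-simplices of a triangulation of $P^\circ$ with vertex set $V$. The \emph{canonical function} and the \emph{adjoint} of $P$ are
$$f_P=\sum_{\tau\in\cT}\frac{|\br{\tau}|}{l_\tau},\qquad \alpha_P=l_V\cdot f_P.$$
\end{Def}

This is Warren's formula \cite{Warren}, with the duality convention of \cite{BKP}. Rescaling the facet forms changes $\alpha_P$ only by a scalar. If $l_v(x)>0$ for all $v$, then summing over $\cT$ gives
\begin{equation}\label{eq:volume}
f_P(x)=\int_\Gamma e^{-y(x)}\,dy=(n+1)!\cdot\operatorname{vol}\operatorname{conv}\bigl(\{0\}\cup\{l_v/l_v(x):v\in V\}\bigr).
\end{equation}
In particular $f_P$ does not depend on $\cT$.

\begin{rem}\label{rem:cont}
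Formula \eqref{eq:volume} remains true if the family $(l_v)$ also contains redundant inequalities for $P$. In that case $l_Vf_P$ is the product of $\alpha_P$ and the redundant forms. The volume in \eqref{eq:volume} is continuous in the $l_v$, and a form of given degree is determined linearly by its values at finitely many points of any open set. Hence the form $l_Vf_P$ depends continuously on the family $(l_v)$.
\end{rem}

We need to replace $\cT$ by chains that do not come from a geometric triangulation. All chains are oriented simplicial chains with integer coefficients in the abstract simplex with vertex set $V$. Since this simplex is acyclic, every $(n-1)$-cycle $z$ is the boundary of some $n$-chain $c=\sum c_\tau\tau$. We put
\begin{equation}\label{eq:Omega}
\Omega(z)=\sum_\tau c_\tau\frac{\br{\tau}}{l_\tau}.
\end{equation}
This makes sense for arbitrary non-zero complex linear forms $l_v$. Manipulations of such sums are familiar from the physics literature, see e.g.\ \cite{note}.

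\begin{lem}\label{lem:Omega}
Let $z=\sum z_\sigma\sigma$ be an $(n-1)$-cycle and let $l_*$ be any linear form. Then
\begin{equation}\label{eq:star}
l_*\cdot l_V\cdot\Omega(z)=\sum_\sigma z_\sigma\br{*\,\sigma}\,l_{V\sm\sigma}.
\end{equation}
In particular, $\Omega(z)$ does not depend on the choice of $c$ and is additive in $z$.
\end{lem}
\begin{proof}
For $\tau=[v_0,\ldots,v_n]$, Cramer's rule gives
$$\br{\tau}\,l_*=\sum_{i=0}^n(-1)^i\br{*\,v_0\cdots\widehat{v_i}\cdots v_n}\,l_{v_i}.$$
Multiply by $c_\tau l_{V\sm\tau}$, sum over $\tau$, and use $\partial c=z$.
\end{proof}

The triangulation $\cT$ induces a triangulation $\Delta$ of the boundary of $P^\circ$. This is a simplicial $(n-1)$-sphere with vertex set $V$. Orient each $\tau\in\cT$ so that $\br{\tau}>0$. The boundary of $\sum_{\tau\in\cT}\tau$ is then a fundamental cycle $z_P$ of $\Delta$, and
\begin{equation}\label{eq:fP}
f_P=\Omega(z_P).
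\end{equation}
No simplicity assumption on $P$ is needed for this.

\section{Preliminaries on Determinantal Representations}\label{sec:det}
\subsection{A construction from two lists}
Let $K\subseteq\C$ be a field containing the coefficients of the $l_v$. By a \emph{list} we mean a non-empty finite sequence of non-zero rational functions over $K$.

\begin{Def}[Steps and spans]
Let $\cF=(f_0,\ldots,f_a)$ and $\cG=(g_0,\ldots,g_b)$ be lists.
\begin{enumerate}
\item A \emph{step at $v\in V$} appends to one of the two lists a function $(l_u/l_v)\cdot f$, where $u\in V$ and $f$ is a member of that same list.
\item To \emph{extend} $(\cF,\cG)$ \emph{along} $U\subseteq V$ is to perform a sequence of steps, exactly one at each element of $U$.
\item The \emph{span} of $(\cF,\cG)$ is the space of all sums $\sum_{i,j}c_{ij}f_ig_j$ in which the $c_{ij}$ are linear forms over $K$.
\end{enumerate}
\end{Def}

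These notions are symmetric in $\cF$ and $\cG$, and steps can only enlarge the span. The next lemma is a two-sided version of a standard device, namely bordering a Hilbert--Burch matrix by one more row. It is also close to the conversion of path sums into determinants in \cite{Valiant}.

\begin{lem}\label{lem:block}
Let $V_0\subseteq V$ and $f_0g_0=1/l_{V_0}$. Suppose that $(\cF,\cG)$ is obtained by extending $((f_0),(g_0))$ along $V\sm V_0$, and that $h$ lies in its span. Then
\begin{equation}\label{eq:block}
l_V\cdot h=\pm\det\begin{pmatrix}C&A^t\\ B&0\end{pmatrix}
\end{equation}
for a matrix of linear forms over $K$ of size $|V\sm V_0|+1$. Every row of $A$ and of $B$ has exactly two non-zero entries, of the form $-l_u$ and $l_v$.
\end{lem}
\begin{proof}
Write $\cF=(f_0,\ldots,f_a)$ and $\cG=(g_0,\ldots,g_b)$, so that $a+b=|V\sm V_0|$. Write $h=\sum c_{ij}f_ig_j$ and $C=(c_{ij})$. The step that created $f_i$ gives a relation $l_vf_i-l_uf_{i'}=0$ with $i'<i$. Let $A$ be the $a\times(a+1)$ matrix of these relations. Deleting its first column leaves a lower triangular matrix $A'$ with the forms $l_v$ on the diagonal. Define $B$ and $B'$ from $\cG$ in the same way. Then $\det A'\cdot\det B'=l_{V\sm V_0}$.

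Number the rows and columns of the matrix in \eqref{eq:block} from $0$ to $a+b$. Add $f_i/f_0$ times row $i$ to row $0$ for $1\leq i\leq a$. Then add $g_j/g_0$ times column $j$ to column $0$ for $1\leq j\leq b$. The result is
$$\begin{pmatrix}h/(f_0g_0)&*&0\\ *&*&(A')^t\\ 0&B'&0\end{pmatrix},$$
whose determinant is $\pm\, h\, l_{V_0}\det A'\det B'=\pm\, l_Vh$.
\end{proof}

\subsection{An obstruction from the polar degree}
This subsection is needed only in Section~\ref{sec:high}. The \emph{polar degree} $\delta(g)$ of a non-constant form $g\in\C[x_0,\ldots,x_n]$ is the degree of its gradient map $\pp^n\dashrightarrow\pp^n$. It is zero if this map is not dominant. The idea of bounding the complexity of a polynomial by a degree attached to its gradient goes back to \cite{BS}.

\begin{thm}[{\cite[Theorem 1 and Section 3]{DP}}]\label{thm:DP}
For every non-constant form $g$ and a general hyperplane $\Pi\subseteq\pp^n$ we have
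$$\delta(g)=(-1)^n\chi\bigl(\pp^n\sm(\cV(g)\cup\Pi)\bigr),$$
where $\chi$ is the topological Euler characteristic. If $g$ has degree $d$ and defines a hypersurface with only isolated singularities, then $\delta(g)$ is $(d-1)^n$ minus the sum of their Milnor numbers.
\end{thm}

We call a form a \emph{determinantal limit} if it lies in the Euclidean closure of the set of forms of its degree that have a determinantal representation over $\C$. This property is inherited by restrictions to linear subspaces. A \emph{node} is a hypersurface singularity with non-degenerate quadratic part; its Milnor number is one.

\begin{prop}\label{prop:obstruction}
Let $f$ be a form of degree $d\geq2$ that defines a hypersurface in $\pp^4$ with $\nu$ nodes and no other singularities. Let $\lambda_1,\ldots,\lambda_m$ be non-zero linear forms, where $m\geq0$, and put $D=d+m$. If
\begin{equation}\label{eq:ineq}
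(d-1)^4-\nu>(D-1)^4-\frac{D^2(D^2-1)}{12},
\end{equation}
then $\lambda_1\cdots\lambda_mf$ is not a determinantal limit.
\end{prop}
\begin{proof}
Let $g$ be a non-constant form and $\lambda\neq0$ a linear form. If $\lambda$ divides $g$, then $\delta(\lambda g)=\delta(g)$ by Theorem~\ref{thm:DP}. Otherwise the same theorem and the additivity of $\chi$ give $\delta(\lambda g)=\delta(g)+\delta(g|_{\lambda=0})$. Hence
$$\delta(\lambda_1\cdots\lambda_mf)\geq\delta(f)=(d-1)^4-\nu.$$

Next, $\delta$ is lower semicontinuous. Indeed, a general point of $\pp^4$ has $\delta(g)$ preimages at which the gradient map of $g$ is a local biholomorphism. By the implicit function theorem these persist under small perturbations of $g$.

It thus suffices to show that $\delta(\det M)$ is at most the right-hand side of \eqref{eq:ineq} for a general $D\times D$ matrix $M$ of linear forms. The singular locus of the generic determinant consists of the matrices of corank at least two. It has codimension four and degree $D^2(D^2-1)/12$, see \cite[Example 19.10]{Harris}. By Bertini's theorem, $\det M$ has exactly this many singular points in $\pp^4$. (For $D=2$ it is a quadric of rank four.) The bound now follows from Theorem~\ref{thm:DP}.
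\end{proof}

\section{Three Dimensions}\label{sec:three}
In this section we prove our main result. The adjoint of a tetrahedron is constant, so we assume that there are at least five facets.

\begin{thm}\label{thm:main}
Let $P\subseteq\pp^3$ be any polytope with $k\geq5$ facets, with facet forms defined over a field $K\subseteq\R$. Then $\alpha_P$ has a determinantal representation over $K$. More precisely,
$$\alpha_P=\pm\det\begin{pmatrix}C&A^t\\ B&0\end{pmatrix}$$
for a matrix of size $k-4$ satisfying the following:
\begin{enumerate}
\item Every row of $A$ and of $B$ has exactly two non-zero entries, each a facet form up to sign.
\item Every entry of $C$ is an integer combination of forms $\br{v_0v_1v_2v_3}\,l_{v_4}$.
\end{enumerate}
\end{thm}

Fix a simplicial $2$-sphere $\Delta$ as in Section~\ref{sec:adj} and orient its triangles according to $z_P$. In view of Lemma~\ref{lem:block}, our aim is to reach $\Omega(z_P)$ with one step at each vertex of $\Delta$ apart from five.

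A graph is \emph{outerplanar} if it can be drawn in the plane with all vertices on the boundary of the unbounded face. We use three standard facts about such graphs. In a drawing of this kind, every bounded face is the interior of a chordless cycle. Two outerplanar graphs glued at one vertex form an outerplanar graph. Finally, an outerplanar graph with at least three vertices can be completed, by adding edges, to the graph of a polygon triangulated by diagonals.

\begin{Def}[Covering]
Let $H$ be a graph with vertices in $V$ and let $\gamma\neq0$ be a rational function. A list \emph{covers $H$ with factor $\gamma$} if every clique of $H$ is contained in a three-element set $\rho\subseteq V$ such that $\gamma/l_\rho$ belongs to the list.
\end{Def}

\begin{lem}\label{lem:cover}
Let $H$ be an outerplanar graph with vertex set $W\subseteq V$ and let $\rho_0$ be a three-element clique of $H$. A list containing $\gamma/l_{\rho_0}$ can be made to cover $H$ with factor $\gamma$ by one step at each vertex of $W\sm\rho_0$.
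\end{lem}
\begin{proof}
Complete $H$ to the graph of a triangulated polygon. Every clique lies in a triangle of this triangulation, and $\rho_0$ is one of the triangles. The triangulation can be built from $\rho_0$ by attaching one triangle at a time along an edge, each bringing one new vertex. If $\rho'=(\rho\sm\{u\})\cup\{v\}$ is attached to $\rho$, then $\gamma/l_{\rho'}=(l_u/l_v)\cdot\gamma/l_\rho$ is obtained by a step at the new vertex $v$.
\end{proof}

We now describe the pieces on which we will do induction.

\begin{Def}[Rooted discs]
A \emph{rooted disc} $(N,t)$ consists of a subcomplex $N\subseteq\Delta$, homeomorphic to a closed disc, whose boundary cycle has no chord in $N$, and a vertex $t$ of this cycle. Let $[N]$ be the sum of the oriented triangles of $N$, and let $t,q_1,\ldots,q_r$ be the vertices of the boundary cycle in the order given by $\partial[N]$. We associate with $(N,t)$:
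\begin{enumerate}
\item the \emph{base} $Q$, which is the path $q_1,\ldots,q_r$ (note that $r\geq2$);
\item the \emph{layer} $W$, which is the set of vertices of $N$ that are not on $Q$ but are adjacent in $N$ to a vertex of $Q$ (note that $t\in W$);
\item the $2$-cycle $z(N,t)=[N]-\sum_{i=1}^{r-1}[t,q_i,q_{i+1}]$.
\end{enumerate}
\end{Def}

The following lemma is a variant of the classical decomposition of a planar graph into outerplanar layers, as used for instance in \cite{Baker}. Here we peel from a path rather than from the whole boundary cycle, because we need the base to be contractible.

\begin{lem}\label{lem:peel}
Let $(N,t)$ be a rooted disc with base $Q$ and layer $W$. There exist an outerplanar graph $H$ with vertex set $W$ and rooted discs $(N_1,t_1),\ldots,(N_s,t_s)$, where $s\geq0$, contained in $N$ and disjoint from $Q$, with the following properties.
\begin{enumerate}
\item The sets of interior vertices of the $N_j$ are disjoint, and their union is the set of vertices of $N$ outside $Q\cup W$.
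\item For every edge $e$ of the base of $(N_j,t_j)$, the set $e\cup\{t_j\}$ is a clique of $H$.
\item We have $z(N,t)=\partial c+\sum_jz(N_j,t_j)$ for a $3$-chain $c$, each of whose simplices is the union of a face of $Q$ and a clique of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Embed $N$ in $\R^2$, and let $H_0$ be the subgraph of its one-skeleton induced on $W$. Let $N'$ be the subcomplex of all simplices of $N$ disjoint from $Q$, and let $O=\R^2\sm N'$. The open set $O$ is the union of $\R^2\sm N$ and the relative interiors of the simplices that have a vertex on $Q$. It is connected, because $Q$ is a connected subset of the boundary of $N$.

A boundary point of $O$ lies in $N'$, and it also lies either on the boundary of $N$ or in a simplex with a vertex on $Q$. In the first case it is $t$. In the second case it lies on a vertex or an edge of $H_0$. So the boundary of $O$ is contained in $H_0$, while $O$ is disjoint from $H_0$. It follows that $O$ is the unbounded face of $H_0$. Every vertex of $W$ lies in the closure of $O$, so the drawing of $H_0$ is outerplanar.

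Let $N_1,\ldots,N_s$ be the closures of the bounded faces of $H_0$. They are subcomplexes of $N'$, and they are discs bounded by chordless cycles of $H_0$. Since $H_0$ is an induced subgraph, these cycles have no chords in $N$ either. The set $N'$ is the disjoint union of $H_0$ and its bounded faces. This proves (i), and shows that every triangle of $N'$ lies in exactly one $N_j$.

Choose any vertex $t_j$ on the boundary of $N_j$. Let $H$ be obtained from $H_0$ by drawing, inside the $j$-th bounded face, all diagonals starting at $t_j$, for every $j$. The unbounded face does not change, so $H$ is outerplanar, and (ii) holds.

For (iii), let $J$ be the simplicial join of the path $Q$ and the clique complex of $H$. The cycle $z(N,t)-\sum_jz(N_j,t_j)$ involves three kinds of triangles: those of $N$ that meet $Q$, the triangles $\{t,q_i,q_{i+1}\}$, and the triangles in (ii). The last two kinds clearly belong to $J$. A triangle of the first kind meets $Q$ in a vertex or an edge of $Q$, since the boundary of $N$ has no chords. Its other vertices form a clique of $H_0$, so it belongs to $J$ too. Since $Q$ is contractible, so is $J$. Hence our cycle is the boundary of a $3$-chain in $J$.
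\end{proof}

For every rooted disc we fix data as in Lemma~\ref{lem:peel}. The next proposition is the core of the proof. The factor $\gamma$ in it cancels in the products that generate the span. This allows us to move a facet form from one list to the other, after which the two lists exchange their roles.

\begin{prop}\label{prop:induction}
Let $(N,t)$ be a rooted disc with base $Q$, layer $W$ and graph $H$. Let $\cF,\cG$ be lists and $\gamma\neq0$ a rational function such that
\begin{enumerate}[label=(\alph*)]
\item $\cF$ contains $\gamma/l_e$ for every edge $e$ of $Q$;
\item $\cG$ covers $H$ with factor $1/\gamma$.
\end{enumerate}
Then $(\cF,\cG)$ can be extended along the set of vertices of $N$ outside $Q\cup W$ in such a way that its span contains $\Omega(z(N,t))$.
\end{prop}
\begin{proof}
We use induction on the number of vertices of $N$. By Lemma~\ref{lem:peel}(iii),
\begin{equation}\label{eq:split}
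\Omega(z(N,t))=\sum_\tau c_\tau\frac{\br{\tau}}{l_\tau}+\sum_{j=1}^s\Omega(z(N_j,t_j)).
\end{equation}
Consider a simplex $\tau$ of $c$. By (b), it is the union of a subset of an edge $e$ of $Q$ and a subset of a three-element set $\rho$ with $1/(\gamma l_\rho)\in\cG$. As $\tau$ has four vertices, $l_el_\rho/l_\tau$ is a single facet form. The identity
\begin{equation}\label{eq:term}
\frac{1}{l_\tau}=\frac{l_el_\rho}{l_\tau}\cdot\frac{\gamma}{l_e}\cdot\frac{1}{\gamma l_\rho}
\end{equation}
shows that the first sum in \eqref{eq:split} already lies in the span of $(\cF,\cG)$. This settles the case $s=0$, which includes the case that $N$ is a triangle.

We now treat $j=1,\ldots,s$ one after another. Conditions (a) and (b) persist, since the lists only grow. Let $Q_j$, $W_j$ and $H_j$ be the base, layer and graph of $(N_j,t_j)$. Put
$$\gamma_j=\frac{1}{\gamma\, l_{t_j}},\qquad \rho_j=\{t_j,q_1,q_2\},$$
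where $\{q_1,q_2\}$ is the first edge of $Q$. By Lemma~\ref{lem:peel}(ii) and (b), the list $\cG$ contains
$$\frac{1}{\gamma\, l_{t_j}l_e}=\frac{\gamma_j}{l_e}\qquad\text{for every edge $e$ of $Q_j$}.$$
By (a), the list $\cF$ contains
$$\frac{\gamma}{l_{q_1}l_{q_2}}=\frac{1}{\gamma_j\,l_{\rho_j}}.$$
The vertices $q_1,q_2$ do not belong to $N_j$. So the triangle on $\rho_j$ meets $H_j$ only in $t_j$, and their union is outerplanar. We apply Lemma~\ref{lem:cover} to this union. After one step at each vertex of $W_j\sm\{t_j\}$, the list $\cF$ covers $H_j$ with factor $1/\gamma_j$.

The pair $(\cG,\cF)$, in this order, now satisfies (a) and (b) for $(N_j,t_j)$ and $\gamma_j$. The disc $N_j$ has fewer vertices than $N$. By induction, one step at each vertex of $N_j$ outside $Q_j\cup W_j$ brings $\Omega(z(N_j,t_j))$ into the span.

Altogether we have made exactly one step at each interior vertex of each $N_j$. The claim follows from Lemma~\ref{lem:peel}(i) and \eqref{eq:split}.
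\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sphere $\Delta$ has $3k-6$ edges. Since $k\geq5$, it has a vertex $q$ of degree at least four. Choose a triangle containing $q$ and a vertex $t\neq q$ of this triangle. Removing the interior of the triangle from $\Delta$ leaves a rooted disc $(N,t)$ whose base $Q$ is a single edge $\{q_1,q_2\}$ containing $q$. The cycles $z(N,t)$ and $z_P$ differ by a multiple of one triangle, so they are equal.

The layer $W$ has at least three elements. We can therefore complete $H$ to the graph $H'$ of a triangulated polygon with vertex set $W$. Let $\rho_0$ be one of its triangles, and set
$$f_0=\frac{1}{l_{q_1}l_{q_2}},\qquad g_0=\frac{1}{l_{\rho_0}},\qquad V_0=\{q_1,q_2\}\cup\rho_0.$$
By Lemma~\ref{lem:cover}, one step at each vertex of $W\sm\rho_0$ turns $(g_0)$ into a list that covers $H'$, and hence $H$, with factor $1$. Now apply Proposition~\ref{prop:induction} with $\gamma=1$. In total we have extended $((f_0),(g_0))$ along $V\sm V_0$, and by \eqref{eq:fP} the span contains $f_P$.

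Since $|V_0|=5$, Lemma~\ref{lem:block} writes $\alpha_P=l_Vf_P$, up to sign, as a determinant of size $k-4$ satisfying (i). Property (ii) follows from \eqref{eq:split} and \eqref{eq:term}. The sign can be absorbed into one row.
\end{proof}

\begin{rem}
All choices in the proof depend only on the abstract sphere $\Delta$, so one formula serves for all polytopes that give rise to the same $\Delta$. In contrast to the case of polygons, one cannot ask for a symmetric matrix. Symmetric matrices of corank at least two have codimension three, so a symmetric determinantal surface of degree at least two is singular. But there are smooth adjoint surfaces of degrees two, three and four \cite[Theorem 4.5]{BKP}.
\end{rem}

\begin{ex}
Let $P$ be any polytope with the combinatorial type of the three-dimensional associahedron. It has nine facets. The sphere $\Delta$ is obtained from the boundary of a prism with triangles $123$ and $456$ by coning the squares $1254$, $2365$ and $3146$ from new vertices $7$, $8$ and $9$.

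Take $t=3$ and the base $12$. The layer is $\{3,4,5,7,8,9\}$. The bounded faces of $H_0$ are the triangle $457$ and the pentagon $39458$, which contains the vertex $6$. Rooting the pentagon at $3$ leads to the lists
$$\cF=\Bigl(\frac1{l_1l_2},\ \frac1{l_1l_6}\Bigr),\qquad \cG=\Bigl(\frac1{l_3l_4l_5},\ \frac1{l_3l_4l_9},\ \frac1{l_3l_5l_8},\ \frac1{l_4l_5l_7}\Bigr).$$
Up to sign, $z_P$ is the boundary of
$$[1235]+[1345]-[1349]+[2358]+[1257]-[1457]+[3456]+[3469]-[3568].$$
Hence the quintic $\alpha_P$ is, up to sign, the determinant of
{\small
$$\begin{pmatrix}
\br{1235}l_4+\br{1345}l_2&-\br{1349}l_2&\br{2358}l_1&\br{1257}l_4-\br{1457}l_2&-l_2\\
\br{3456}l_1&\br{3469}l_1&-\br{3568}l_1&0&l_6\\
-l_5&l_9&0&0&0\\
-l_4&0&l_8&0&0\\
-l_3&0&0&l_7&0
\end{pmatrix}.$$}
\end{ex}

\section{Four and More Dimensions}\label{sec:high}
If $k\leq n+2$, the adjoint has degree at most one and is trivially determinantal; we regard a constant adjoint, which may be scaled to $1$, as the empty determinant. We now show that for $n\geq4$ every larger number of facets admits a counterexample.

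\begin{thm}\label{thm:high}
Let $n\geq4$ and $k\geq n+3$. There is an $n$-dimensional polytope with $k$ facets and a simple facet hyperplane arrangement whose adjoint has no determinantal representation, and is not even a determinantal limit.
\end{thm}

The examples come from the four-dimensional cyclic polytope with $k\geq7$ vertices, labeled by $V=\Z/k\Z$. By Gale's evenness condition \cite[Theorem 0.7]{Ziegler}, its facets are the unions of two disjoint pairs $\{i,i+1\}$ and $\{j,j+1\}$. Let $\Delta$ be its boundary complex. We identify chains with elements of the exterior algebra on $\Z^V$ and put
$$z=\tfrac12\, b\wedge b,\qquad b=\sum_{i\in V}[i,i+1].$$
Since $\partial b=0$, the chain $z$ is a cycle. It consists of the facets of $\Delta$ with coefficients $\pm1$, so it is a fundamental cycle.

For a tuple $l=(l_i)_{i\in V}$ of complex linear forms in five variables let $\alpha_l=l_V\Omega(z)$. By \eqref{eq:Omega} this is a form of degree $k-5$ that depends linearly on each $l_i$. We call $I\subseteq V$ \emph{sparse} if it contains no two consecutive elements. The triangles of $\Delta$ are exactly the triples that are not sparse.

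\begin{prop}\label{prop:cyclic}
For general $l$, the singular points of the hypersurface $\alpha_l=0$ in $\pp^4$ are the points $\cV(l_i:i\in I)$, where $I$ is a sparse set with four elements. They are nodes, and their number is
$$\nu=\frac{k(k-5)(k-6)(k-7)}{24}.$$
\end{prop}
\begin{proof}
Let $\cU$ be the open set of tuples in which any five forms are linearly independent. Call $(l,x)\in\cU\times\pp^4$ \emph{critical} if it is a singular point of the universal hypersurface $\{\alpha_l(x)=0\}$. Apply generic smoothness to the projection from the smooth part of this hypersurface to $\cU$. It shows that for general $l$, the pair $(l,x)$ is critical for every singular point $x$ of $\alpha_l$. We sort the critical pairs by the set
$$I=I(l,x)=\{i\in V: l_i(x)=0\},$$
which has at most four elements.

\smallskip\noindent
\textbf{Step 1}: \emph{If $(l,x)$ is critical, then $I$ is empty, or sparse with $|I|\geq3$.}
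Call a face $J$ of $\Delta$ \emph{good} if it is a triangle or an edge $\{i,i+2\}$. The link of a good face is the boundary of a simplex on a set $R$ with $5-|J|$ elements. For $J=\{i,i+2\}$ we have $R=\{i-1,i+1,i+3\}$.

If $I(l,x)=J$ is good, then $\alpha_l(x)\neq0$. To see this, evaluate \eqref{eq:star} at $x$ with $l_*=l_a$ for some $a\in R$. The terms with $J\not\subseteq\sigma$ or $a\in\sigma$ vanish. Only the term with $\sigma=J\cup(R\sm\{a\})$ remains, and it is non-zero.

Now let $(l,x)$ be critical, and suppose that a good face $J$ is obtained from $I$ by adding or removing one element $m$. Since $\alpha_l(x)$ is linear in $l_m$ and its derivatives with respect to $l_m$ vanish, we have $\alpha_{l'}(x)=0$ for every tuple $l'$ that differs from $l$ only in position $m$. If $m\notin J$, take $l'_m$ general. If $m\in J$, take $l'_m$ general in the space $E$ of forms vanishing at $x$. In the second case at most two of the other forms lie in $E$, so no four of them span $E$. In both cases $l'\in\cU$ and $I(l',x)=J$, which contradicts the previous paragraph.

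Every set with one or two elements becomes good after adding a suitable element. A non-sparse triple is good, and a non-sparse set with four elements contains a good triple. This proves the claim.

\smallskip
For the remaining steps fix a vector $x\neq0$, the set $I$, and a form $l_*$ with $l_*(x)=1$. Let $E$ be the four-dimensional space of forms vanishing at $x$, and identify $\bigwedge^4E$ with $\C$ by means of $\det(l_*,\cdot)$. Rescaling the $l_i$ affects neither singularities nor criticality. We may thus assume that $l_i=l_*+p_i$ with $p_i\in E$ for all $i\notin I$. Put $u_i=l_{i+1}-l_{i-1}$. To show that $I$ does not occur for general $l$, it suffices to show that the tuples $l$ with $(l,x)$ critical and $I(l,x)=I$ have codimension at least five in $\cU$, because $x$ varies in $\pp^4$.

\smallskip\noindent
\textbf{Step 2}: \emph{The case $I=\emptyset$ does not occur for general $l$.}
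By \eqref{eq:star},
$$\alpha_l(x)=\tfrac12\,\beta\wedge\beta,\qquad \beta=\sum_ip_i\wedge p_{i+1}\in{\textstyle\bigwedge^2}E.$$
The derivative of $\beta$ with respect to $p_i$ in the direction $w\in E$ is $w\wedge u_i$. So at a critical pair $u_i\wedge\beta=0$ for all $i$. The vectors $u_2,u_3,u_4$ are linearly independent, since $l_1,\ldots,l_5$ are. A bivector annihilated by three independent vectors is zero, so $\beta=0$. The image of the differential of $\beta$ contains $\sum_{i=2}^4E\wedge u_i=\bigwedge^2E$. Thus $\beta$ is a submersion, and the locus $\beta=0$ has codimension six.

\smallskip\noindent
\textbf{Step 3}: \emph{Sparse sets.}
Let $I$ be sparse with $|I|\geq3$. Then $l_i,u_i\in E$ for $i\in I$, and every facet of $\Delta$ contains at most two elements of $I$. The part of $b$ involving $i$ is $[i]\wedge([i+1]-[i-1])$. By \eqref{eq:star}, the Taylor expansion of $\alpha_l$ at $x$ in the chart $l_*=1$ is therefore
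\begin{equation}\label{eq:taylor}
\sum_{\{i,j\}\subseteq I}c_{ij}\,l_{I\sm\{i,j\}}+(\text{terms of order}>|I|-2),\qquad c_{ij}=l_i\wedge u_i\wedge l_j\wedge u_j.
\end{equation}
The pairs $\{i-1,i+1\}$, $i\in I$, are the edges of a forest, unless $k=8$ and $|I|=4$, when they form a cycle. So on the affine space of all normalized tuples, the vectors $l_i,u_i\in E$ with $i\in I$ take arbitrary values, subject only to $\sum_{i\in I}u_i=0$ in the exceptional case.

Suppose that $I=\{i,j,m\}$. If $x$ is singular, then $c_{ij}=c_{im}=0$ by \eqref{eq:taylor}. These are two non-proportional irreducible polynomials, so they cut out a set of codimension two. Together with the conditions $l_i(x)=l_j(x)=l_m(x)=0$ this gives codimension five. So this case does not occur for general $l$.

Suppose that $|I|=4$. Then $x$ is singular by \eqref{eq:taylor}, and the $l_i$ with $i\in I$ are local coordinates at $x$. It remains to see that the discriminant of the quadratic form in \eqref{eq:taylor} is not identically zero. Let the $l_i$, $i\in I$, be a basis $y_1,\ldots,y_4$ of $E$, and let the corresponding $u_i$ be
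$$y_2-y_1,\quad y_3-y_2,\quad y_4-y_3,\quad y_1-y_4.$$
These sum to zero, so the choice is allowed. The quadratic form is then a non-zero multiple of $y_2y_4-y_1y_3$, which is non-degenerate. Hence $\cV(l_i:i\in I)$ is a node for general $l$.

Finally, the number of sparse four-element subsets of $\Z/k\Z$ is $\frac{k}{k-4}\binom{k-4}{4}=\nu$.
\end{proof}

For $k=7$ we obtain a smooth quadric, as in \cite[Example 4.6]{BKP}. For $k\geq8$ the hypersurface is singular, but it has too few nodes to be determinantal.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Put $d=k-n-1\geq2$. Cyclic polytopes are simplicial, so the real tuples that span a cone over a four-dimensional cyclic polytope with $d+5$ vertices, labeled as above, contain a non-empty Euclidean open set. They are therefore Zariski dense. By \eqref{eq:fP} and Proposition~\ref{prop:cyclic}, there is a polytope $P_0\subseteq\pp^4$ with $d+5$ facets whose adjoint has degree $d$ and whose only singularities are
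$$\nu=\frac{(d+5)\,d\,(d-1)(d-2)}{24}$$
nodes. We have
$$\frac{d^2(d^2-1)}{12}-\nu=\frac{d(d-1)(d^2-d+10)}{24}>0.$$
By Proposition~\ref{prop:obstruction} with $m=0$, the form $\alpha_{P_0}$ is not a determinantal limit.

Let $P_1\subseteq\pp^n$ be the iterated pyramid over $P_0$, given by the additional facet forms $x_5,\ldots,x_n$. It has $k$ facets. By \eqref{eq:volume} we have $f_{P_1}=f_{P_0}/(x_5\cdots x_n)$, so $\alpha_{P_1}=\alpha_{P_0}$. Restricting to $\pp^4$ shows that this is not a determinantal limit on $\pp^n$ either. By Remark~\ref{rem:cont} the same holds after any sufficiently small perturbation of the facet forms. Such a perturbation preserves the number of facets, and a general one makes the arrangement simple.
\end{proof}

\begin{cor}\label{cor:range}
Let $n\geq2$ and $k\geq n+1$. The adjoints of all $n$-dimensional polytopes with $k$ facets have a determinantal representation if and only if $n\leq3$ or $k\leq n+2$.
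\end{cor}
\begin{proof}
The case $k\leq n+2$ is trivial, the case $n=2$ is \cite[Theorem 5.1]{BKP}, and the case $n=3$ is Theorem~\ref{thm:main}. The converse is Theorem~\ref{thm:high}.
\end{proof}

We finish with \cite[Question 4.12]{BKP}. For $n\geq4$, the singular locus of a general determinantal hypersurface of degree at least two in $\pp^n$ has dimension $n-4$. Adjoints can exceed this without being determinantal. They can even reach $n-2$, the maximum for a reduced hypersurface.

\begin{thm}\label{thm:sing}
There are $n$-dimensional polytopes $P$ whose adjoint has no determinantal representation in each of the following situations:
\begin{enumerate}
\item $n\geq4$ is arbitrary, the facet hyperplane arrangement is simple, and $\alpha_P$ is singular along a linear space of dimension $n-3$;
\item $n\geq5$ is arbitrary and the singular locus of $\alpha_P$ has dimension $n-2$.
\end{enumerate}
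\end{thm}
\begin{proof}
We use $P_0$ and $P_1$ from the proof of Theorem~\ref{thm:high}. For fixed $m$, the left-hand side of \eqref{eq:ineq} is $\frac{23}{24}d^4+O(d^3)$ and the right-hand side is $\frac{22}{24}d^4+O(d^3)$. Choose $d$ so large that \eqref{eq:ineq} holds for all $m\leq3$.

(i) Choose three vertices of $P_1$. For $i=1,2,3$ let $\lambda_i$ be a linear form that vanishes at the $i$-th of them and is positive on the rest of $P_1$. No $\lambda_i$ vanishes identically on the $\pp^4$ spanned by $P_0$. By Proposition~\ref{prop:obstruction}, $\lambda_1\lambda_2\lambda_3\alpha_{P_1}$ is not a determinantal limit.

Let $\mu$ be a linear form that is positive on $P_1$. For small $\varepsilon>0$, the inequalities $\lambda_i-\varepsilon\mu\geq0$ truncate the three vertices and create three pairwise disjoint facets. By Remark~\ref{rem:cont}, the adjoint of the truncated polytope tends to $\lambda_1\lambda_2\lambda_3\alpha_{P_1}$ as $\varepsilon\to0$. So for small $\varepsilon$ it is not a determinantal limit. A further small perturbation gives a polytope $P$ with the same property and a simple arrangement, in which the three new facets are still disjoint.

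Every vertex of $P$ lies on at most one new facet. Hence every term on the right-hand side of \eqref{eq:star} for $z_P$ is divisible by two of the three new facet forms. As $l_*$ is arbitrary, $\alpha_P$ is singular wherever these three forms vanish.

(ii) Choose coordinates such that $x_0>0$ on $P_0$. Let $P_2\subseteq\pp^5$ be the prism over $P_0$, given by the additional facet forms $x_5$ and $x_0-x_5$. If $\Gamma_0$ is the cone spanned by the facet forms of $P_0$, then that of $P_2$ is the union of $\Gamma_0+\R_{\geq0}x_5$ and $\Gamma_0+\R_{\geq0}(x_0-x_5)$, which meet in $\Gamma_0$. By \eqref{eq:volume},
$$f_{P_2}=f_{P_0}\cdot\Bigl(\frac1{x_5}+\frac1{x_0-x_5}\Bigr),\qquad\text{so}\qquad\alpha_{P_2}=x_0\,\alpha_{P_0}.$$
The iterated pyramid $P\subseteq\pp^n$ over $P_2$ has the same adjoint. It is reduced, and it is singular along $\cV(x_0,\alpha_{P_0})$, which has dimension $n-2$. Proposition~\ref{prop:obstruction} with $m=1$, applied to its restriction to $\pp^4$, shows that it has no determinantal representation.
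\end{proof}

\end{document}
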